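\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{frontmatter}

\title{Eigenvector correlations in the single ring theorem from Gram--Schmidt orthogonalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belinschi, Nowak, Speicher and Tarnowski found that for large biunitarily invariant random matrices the spectral density weighted by the squared eigenvalue condition number equals $F(r)(1-F(r))/\pi r^2$, where $F$ is the radial distribution function of the eigenvalues. We give a short elementary proof. The moduli of the eigenvalues have the same law as the Gram--Schmidt lengths of the columns. Applying this fact to a rank-one perturbation of the matrix gives an exact formula for the correlator at every matrix size, and the limit follows by counting pairs. Neither generalized Green's functions nor free probability are needed.
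\end{abstract}

\end{frontmatter}

\section{Introduction}

In 2016 Belinschi, Nowak, Speicher and Tarnowski~\cite{BNST} added a statement about eigenvectors to the single ring theorem~\cite{FZ,HL,GKZ}. Let $X$ be a complex $N\times N$ random matrix which is almost surely invertible and biunitarily invariant: $UXU'$ has the law of $X$ for all fixed unitary $U,U'$. The basic examples have a density
\begin{equation}
p(X)\propto\exp\left(-N\Tr V(XX^\dagger)\right),
\label{potential}
\end{equation}
but we do not require one. The eigenvalues $\lambda_\alpha$ are almost surely simple (see Section~\ref{sec:overlaps}). With left and right eigenvectors normalized by $\langle L_\alpha|R_\beta\rangle=\delta_{\alpha\beta}$, the overlap $O_{\alpha\alpha}=\langle L_\alpha|L_\alpha\rangle\langle R_\alpha|R_\alpha\rangle\ge1$ is the squared condition number of $\lambda_\alpha$. The mean spectral density and the eigenvector correlator~\cite{CM} are the rotation invariant measures
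\[
\rho_N(z)=\frac1N\,\E\sum_\alpha\delta^{(2)}(z-\lambda_\alpha),\qquad
O_N(z)=\frac1{N^2}\,\E\sum_\alpha O_{\alpha\alpha}\,\delta^{(2)}(z-\lambda_\alpha).
\]
Let $F_N(r)$ be the fraction of the eigenvalues that lie in $|z|\le r$. Our only asymptotic assumption is that the limiting radial distribution function exists: there is a nonrandom nondecreasing $F$ such that $F_N(r)\to F(r)$ in probability at every continuity point $r>0$. For polynomial $V$ with positive leading coefficient this is part of the single ring theorem~\cite{GKZ}. The formula of~\cite{BNST} reads
\begin{equation}
\lim_{N\to\infty}O_N(z)=\frac1\pi\,\frac{F(r)\left(1-F(r)\right)}{r^2},\qquad r=|z|>0 .
\label{main}
\end{equation}
We prove it in the following precise form.

\medskip
\noindent\emph{Let $d_k$ be the distance from the $k$-th column of $X$ to the span of the preceding columns. For every $N$,
\begin{equation}
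O_N(z)=\frac{H_N(|z|)}{\pi|z|^2}+\frac1N\rho_N(z),\qquad
H_N(r)=\frac1{N^2}\sum_{k=1}^N(N+1-2k)\,\Prob(d_k>r),
\label{exact}
\end{equation}
and $H_N(r)\to F(r)(1-F(r))$ at every continuity point $r>0$ of $F$. Hence \eqref{main} holds in total variation on every compact subset of $\C\setminus\{0\}$. For the ensembles \eqref{potential} it also holds pointwise at every such $r$, provided that $V(x)+C\log x$ is nondecreasing on $(0,\infty)$ for some $C\ge0$. This condition covers all polynomials with positive leading coefficient.}
\medskip

The argument of~\cite{BNST} expresses the correlator through the off-diagonal entries of a generalized Green's function, following~\cite{JNNPZ}. It then uses concentration of measure and the operator-valued free probability of~\cite{BSS}. Later derivations replace the last step by planar diagrams~\cite{NT} or by spherical integrals and replicas~\cite{Bou}. In all of them a regulator, which by the definition of $O_N$ should be removed at fixed $N$, is removed after $N\to\infty$, and we know of no general justification of this exchange. Rigorous results are available for solvable cases, such as the Ginibre, spherical and truncated unitary ensembles~\cite{WS,BD,Dub}.

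The proof below uses two classical Jacobians, Jensen's formula and a second order Taylor expansion. Its ingredients have precedents. The law of the eigenvalue moduli goes back to Kostlan~\cite{Kos} for Ginibre matrices. For general invariant densities it is in substance contained in the work of Kieburg and K\"osters~\cite{KK}, and a closely related comparison was used by Dedieu and Shub~\cite{DS}. That overlaps govern the diffusion of eigenvalues under noise is known from~\cite{BGNTW,BD}, and the weights $N+1-2k$ are familiar from Lyapunov exponents of isotropic products~\cite{New}. We have not found the identity \eqref{exact} in the literature.

The proof occupies Sections~\ref{sec:lengths}--\ref{sec:limit}. Section~\ref{sec:lengths} compares the $|\lambda_\alpha|$ with the $d_k$, Section~\ref{sec:overlaps} derives \eqref{exact}, and Section~\ref{sec:limit} takes the limit. Examples follow in Section~\ref{sec:examples}. Section~\ref{sec:mapping} is a supplement, not used in the proof. It checks directly that our assumption holds, with the Haagerup--Larsen function $F$, whenever the singular values have a limiting distribution other than $\delta_0$. Conclusions are drawn in Section~\ref{sec:conclusions}.

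\section{Gram--Schmidt lengths}\label{sec:lengths}

For any matrix $Y$ with independent columns, define $d_k(Y)$ as above. These numbers form the diagonal of the triangular factor in the QR decomposition of $Y$. Thus $d_1^2\cdots d_k^2$ is the Gram determinant of the first $k$ columns, and
\begin{equation}
d_k(UYT)=d_k(Y)\,T_{kk}
\label{mult}
\end{equation}
if $U$ is unitary and $T$ is upper triangular with positive diagonal. We need two facts about every invertible biunitarily invariant $X$.
\begin{itemize}
\item[(a)] \emph{The unordered lists $\{|\lambda_1|,\dots,|\lambda_N|\}$ and $\{d_1,\dots,d_N\}$ have the same law.}
\item[(b)] \emph{For $j<k$ and $t>1$ one has $\Prob(d_k>t\,d_j)\le t^{-2(k-j)}$.}
\end{itemize}

Suppose first that $X$ has an invariant density $p$. Let $T$ be upper triangular, let $dT_+$ be Lebesgue measure on its entries above the diagonal, and let $dU$ be Haar measure. The Jacobians of the Schur and QR decompositions are~\cite{For,KK}
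\begin{align*}
X&=UTU^\dagger,\quad T_{kk}=\lambda_k: & dX&\propto\prod_{j<k}|\lambda_j-\lambda_k|^2\,\prod_k d^2\lambda_k\;dT_+\,dU,\\
X&=UT,\quad T_{kk}=r_k>0: & dX&\propto\prod_k r_k^{2(N-k)+1}dr_k\;dT_+\,dU,
\end{align*}
where the first formula counts every ordering of the eigenvalues. In both cases $p(X)=p(T)$. Regard $g=\int p(T)\,dT_+$ as a function of the diagonal of $T$. It depends only on the moduli $|T_{kk}|$, since we may multiply $T$ by a diagonal unitary matrix.

By the first formula, the eigenvalues in random order have density proportional to $g\prod_{j<k}|\lambda_j-\lambda_k|^2$. In particular $g$ is symmetric. Expand the Vandermonde determinant and integrate over the phases. The cross terms vanish, so the moduli in random order have density proportional to
\[
g(r_1,\dots,r_N)\sum_{\sigma\in S_N}\prod_k r_{\sigma(k)}^{2(N-k)+1}.
\]
By the second formula, $(d_1,\dots,d_N)$ has density
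\begin{equation}
q(r_1,\dots,r_N)\propto g(r_1,\dots,r_N)\prod_k r_k^{2(N-k)+1}.
\label{q}
\end{equation}
The former density is the symmetrization of the latter, which proves (a). Exchanging $r_j$ and $r_k$ multiplies $q$ by $(r_k/r_j)^{2(k-j)}$. Therefore $\E(d_k/d_j)^{2(k-j)}=1$, and Markov's inequality gives (b).

For general $X$, apply this to $X+\delta G$, where $G$ is an independent complex Ginibre matrix, and let $\delta\to0$. The spectrum and the $d_k$ are continuous at invertible matrices and the event in (b) is open, so both statements pass to the limit.

\section{Diagonal overlaps and rank-one perturbations}\label{sec:overlaps}

In this section $N$ is fixed. Both sides of \eqref{exact} are linear in the law of $X$, so we may condition on the singular values. Thus $X=UDU'$, with $D$ a fixed positive diagonal matrix and $U,U'$ independent Haar unitaries, and all $|\lambda_\alpha|$ lie in a fixed compact interval $J\subset(0,\infty)$. The discriminant of the characteristic polynomial is a real analytic function of $(U,U')$. It is nonzero when $U'=1$ and $U$ is diagonal with distinct entries, so the spectrum is almost surely simple.

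Take a continuous $\varphi\ge0$ with compact support in $(0,\infty)$ and put
\[
f(y)=\int\varphi(|z|)\max\left(y,\log|z|^2\right)d^2z,\qquad\text{so that}\qquad
f'(y)=\int_{|z|^2<e^y}\varphi(|z|)\,d^2z,\quad f''(y)=\pi e^y\varphi(e^{y/2}).
\]
By Jensen's formula, the mean of $\log|z-\lambda|^2$ over the circle $|z|=r$ is $\max(\log|\lambda|^2,\log r^2)$. Hence (a) gives
\begin{equation}
\E\int\varphi(|z|)\log|\det(z-Y)|^2\,d^2z=\sum_k\E f\left(\log d_k(Y)^2\right)
\label{jensen}
\end{equation}
for every biunitarily invariant $Y$ with $\|Y\|$ and $\|Y^{-1}\|$ bounded. We use this for $Y=X$ and for
\[
Y=MX,\qquad M=1+\epsilon\,uv^\dagger,\qquad 0<\epsilon<\tfrac12,
\]
where $u,v$ are uniform unit vectors in $\C^N$, independent of each other and of $X$. The matrix $MX$ is biunitarily invariant because the law of $M$ is invariant under unitary conjugation. We now compare the increments of the two sides of \eqref{jensen} at order $\epsilon^2$.

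\medskip
\noindent\emph{The left side.} The perturbation has rank one, so $\det(z-MX)=\det(z-X)\,(1-\epsilon h(z))$ with
\[
h(z)=v^\dagger X(z-X)^{-1}u=\sum_\alpha\frac{c_\alpha}{z-\lambda_\alpha},\qquad
c_\alpha=\lambda_\alpha\langle v|R_\alpha\rangle\langle L_\alpha|u\rangle,\qquad
\E_{u,v}|c_\alpha|^2=\frac{|\lambda_\alpha|^2O_{\alpha\alpha}}{N^2}.
\]
Average over the overall phase of $u$, again by Jensen's formula. The increment of the left side becomes $\epsilon^2\,\E I_\epsilon$, where, with $\log_+=\max(\log,0)$,
\[
I_\epsilon=\epsilon^{-2}\int\varphi(|z|)\log_+|\epsilon h(z)|^2\,d^2z\ \ge0 .
\]
From $\int\log_+|c/\zeta|^2\,d^2\zeta=\pi|c|^2$ we obtain
\begin{equation}
\lim_{\epsilon\to0}I_\epsilon=\pi\sum_\alpha|c_\alpha|^2\varphi(|\lambda_\alpha|),\qquad
I_\epsilon\le\pi N^2\|\varphi\|_\infty\sum_\alpha|c_\alpha|^2 .
\label{left}
\end{equation}
Indeed, the integrand vanishes outside the discs $|z-\lambda_\alpha|\le\epsilon\sum_\beta|c_\beta|$, which are disjoint for small $\epsilon$. On the $\alpha$-th disc the substitution $z=\lambda_\alpha+\epsilon\zeta$ gives $\epsilon h=c_\alpha/\zeta+O(\epsilon)$ uniformly, and the limit follows since $\log_+$ is Lipschitz. The bound follows from $|h(z)|\le\max_\alpha N|c_\alpha|/|z-\lambda_\alpha|$. (The limit is a variant of the formula for the area of a small pseudospectrum~\cite{BD,BKMS}.)

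\medskip
\noindent\emph{The right side.} Write $X=QT$ for the QR decomposition. By \eqref{mult}, $d_k(MX)=d_k(Q^\dagger MQ)\,d_k(X)$, and $Q^\dagger MQ$ is a copy of $M$ independent of $X$. So $y_k=\log d_k(X)^2$ is shifted by an independent copy of $\eta_k=\log d_k(M)^2$. By the Cauchy--Binet formula for the first $k$ columns of $M$,
\[
e^{\eta_1+\dots+\eta_k}=|1+\epsilon A_k|^2+\epsilon^2B_k,\qquad
A_k=\sum_{j\le k}u_j\bar v_j,\qquad B_k=\sum_{j\le k<i}|u_i\bar v_j|^2 .
\]
Uniformly in $u$ and $v$, therefore,
\[
\eta_1+\dots+\eta_k=\re\left(2\epsilon A_k-\epsilon^2A_k^2\right)+\epsilon^2B_k+O(\epsilon^3),\qquad
\eta_k=2\epsilon\re(u_k\bar v_k)+O(\epsilon^2).
\]
Since $\E A_k=\E A_k^2=0$ and $\E B_k=k(N-k)/N^2$, we get
\[
\E\eta_k=\frac{N+1-2k}{N^2}\,\epsilon^2+O(\epsilon^3),\qquad \E\eta_k^2=\frac{2\epsilon^2}{N^2}+O(\epsilon^3).
\]
The function $f'$ is bounded and $f''$ is bounded and uniformly continuous. Taylor's formula and \eqref{jensen} thus give
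\begin{equation}
\lim_{\epsilon\to0}\E I_\epsilon=\frac1{N^2}\sum_k\E\left[(N+1-2k)f'(y_k)+f''(y_k)\right]
=\int\varphi(|z|)H_N(|z|)\,d^2z+\frac{\pi}{N^2}\,\E\sum_\alpha|\lambda_\alpha|^2\varphi(|\lambda_\alpha|),
\label{right}
\end{equation}
where we used (a) once more in the last term.

\medskip
\noindent\emph{Comparison.} First choose $\varphi=1$ on $J$. By Fatou's lemma, \eqref{left} and \eqref{right} imply $\E\sum_\alpha|c_\alpha|^2<\infty$. The bound in \eqref{left} is therefore integrable, and dominated convergence gives, for every $\varphi$,
\[
\frac{\pi}{N^2}\,\E\sum_\alpha|\lambda_\alpha|^2\,(O_{\alpha\alpha}-1)\,\varphi(|\lambda_\alpha|)=\int\varphi(|z|)H_N(|z|)\,d^2z .
\]
A rotation invariant measure is determined by radial test functions, so this is \eqref{exact}.

\section{The eigenvector correlator from the radial distribution}\label{sec:limit}

Among the pairs $j<k$, a given index $l$ occurs $N-l$ times in the first place and $l-1$ times in the second. Hence
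\[
N^2H_N(r)=\sum_{j<k}\left[\Prob(d_j>r)-\Prob(d_k>r)\right]
=\sum_{j<k}\left[\Prob(d_k\le r<d_j)-\Prob(d_j\le r<d_k)\right].
\]
With a plus sign in the last bracket, the sum would be the mean number of pairs separated by $r$. By (a) that number is $N^2\,\E[F_N(r)(1-F_N(r))]$. Consequently
\[
H_N(r)=\E\left[F_N(r)(1-F_N(r))\right]-\frac2{N^2}\sum_{j<k}\Prob(d_j\le r<d_k).
\]
Fix $t>1$. If $d_j\le r<d_k$, then either $r<d_k\le tr$ or $d_k>t\,d_j$. Bounding the first possibility by (a) and the second by (b), we find
\begin{equation}
0\le\E\left[F_N(r)(1-F_N(r))\right]-H_N(r)\le2\,\E\left[F_N(tr)-F_N(r)\right]+\frac{2}{N(t^2-1)} .
\label{sandwich}
\end{equation}
Let $r$ be a continuity point of $F$. Send $N\to\infty$, and then $t\downarrow1$ with $tr$ among the continuity points. This gives
\[
H_N(r)\longrightarrow F(r)\left(1-F(r)\right).
\]
Since $|H_N|\le1$ and $\rho_N/N$ has total mass $1/N$, formula \eqref{exact} now yields \eqref{main} in total variation on compact subsets of $\C\setminus\{0\}$.

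For the pointwise statement it remains to check that $\rho_N(r)=o(N)$ for the ensembles \eqref{potential} when $\tilde V(x)=V(x)+C\log x$ is nondecreasing. In the integral defining $g$ write $T=\diag(r_1,\dots,r_N)\,\tilde T$, where $\tilde T$ has unit diagonal. Then \eqref{q} becomes
\[
q(r_1,\dots,r_N)\propto\prod_k r_k^{4(N-k)+1+2CN}\int\exp\left(-N\Tr\tilde V\big(\tilde T^\dagger\diag(r_1^2,\dots,r_N^2)\,\tilde T\big)\right)d\tilde T_+ .
\]
The eigenvalues of the argument of $\tilde V$ are nondecreasing in each $r_k$, so the integral is nonincreasing in each $r_k$. With $m=(4+2C)N$, the density $q_k$ of $d_k$ therefore has $s^{-m}q_k(s)$ nonincreasing. By (a) the same holds for $2\pi s\rho_N(s)=N^{-1}\sum_kq_k(s)$. Integration over $[\theta r,r]$, $0<\theta<1$, gives
\[
\E\left[F_N(r)-F_N(\theta r)\right]\ge2\pi r^2\rho_N(r)\,\frac{1-\theta^{m+1}}{m+1}.
\]
Sending $N\to\infty$ and then $\theta\uparrow1$ shows that $\rho_N(r)/N\to0$ at every continuity point of $F$. The proof is complete.

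\section{Examples}\label{sec:examples}

We test \eqref{exact} against known results.
\begin{enumerate}
\item For the Ginibre ensemble, $V(x)=x$, the variable $Nd_k^2$ has the Gamma law of shape $N+1-k$. With $s=N|z|^2$ and $\sum_{k\le N-l}(N+1-2k)=l(N-l)$, formula \eqref{exact} becomes
\[
H_N=\frac{e^{-s}}{N^2}\sum_{l=0}^{N}l(N-l)\frac{s^l}{l!},\qquad
O_N(z)=\frac{e^{-s}}{\pi}\sum_{l=0}^{N-1}\left(1-\frac lN\right)\frac{s^l}{l!}.
\]
This is the known finite $N$ correlator~\cite{CM,WS}. Dividing it by $\rho_N=\pi^{-1}e^{-s}\sum_{l<N}s^l/l!$ gives the mean squared condition number displayed in Example~5 of~\cite{BNST}.

\item By \eqref{mult}, $d_k$ of a product of independent biunitarily invariant matrices is distributed as a product of independent copies of the $d_k$ of the factors. For $n$ Ginibre factors, $d_k^2$ concentrates at $(1-k/N)^n$, so $F(r)=r^{2/n}$ for $r\le1$ and
\[
O_N(z)\to\frac{1-r^{2/n}}{\pi r^{2-2/n}},\qquad 0<r\le1 .
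\]
The limit is pointwise, because the monotonicity of $s^{-m}q_k(s)$ survives multiplication by an independent positive variable.

\item For a multiple $r_0U$ of a Haar unitary matrix all $d_k$ equal $r_0$. Then $H_N=0$ and $O_N=\rho_N/N$, as it must be for a normal matrix. If we replace any ensemble by $r_0U$ with probability $1/N$, then $F$ is unchanged while $\rho_N$ acquires a singular part on $|z|=r_0$. So pointwise convergence cannot hold for all invariant ensembles, and by \eqref{exact} the term $\rho_N/N$ is the only obstruction at continuity points of $F$.
\end{enumerate}

\section{Singular value--eigenvalue mapping}\label{sec:mapping}

Fact (a) also identifies $F$, so that even the single ring theorem need not be quoted. Suppose that the empirical law of the eigenvalues $a_1,\dots,a_N$ of $XX^\dagger$ converges weakly in probability to a probability measure $\nu\ne\delta_0$ on $[0,\infty)$. For $0<x<x_*=1-\nu(\{0\})$, its S-transform is defined by
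\begin{equation}
S(-x)=\frac{1-x}{x}\,\tau,\qquad\text{where }\tau>0\text{ solves}\quad\int\frac{a\tau}{1+a\tau}\,d\nu(a)=x .
\label{S}
\end{equation}
We claim that $d_k^{-2}\to S(-x)$ in probability when $k/N\to x$. The limit is known from free Lyapunov exponents~\cite{Kar}, and the argument is the usual one for sample covariance matrices~\cite{MP}.

By conditioning we may take the $a_i$ nonrandom. Let $\Gamma$ be an $N\times k$ standard complex Gaussian matrix with rows $\gamma_i^\dagger$, and let $W=\sum_ia_i\gamma_i\gamma_i^\dagger$. The QR decomposition of $\Gamma$ and \eqref{mult} show that $d_k(X)^{-2}$ has the law of $d_k(\Gamma)^2\,(W^{-1})_{kk}$. Here $d_k(\Gamma)^2/N\to1-x$, so it suffices to prove that $k\,(W^{-1})_{kk}\to\tau$.

For some $\delta>0$ and all large $N$, at least $(x+\delta)N$ of the $a_i$ exceed $\delta$. A $k\times k$ complex Wishart matrix with at least $(x+\delta)N-1$ degrees of freedom has least eigenvalue at least a constant times $N$, except with exponentially small probability~\cite{HT}. So, with probability tending to one, all the matrices $W_i=W-a_i\gamma_i\gamma_i^\dagger$ satisfy $W_i\ge cN$ for some constant $c>0$.

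Given such a $W_i$, the form $\xi_i=\gamma_i^\dagger W_i^{-1}\gamma_i$ has mean $\Tr W_i^{-1}$ and fourth central moment $O(N^{-2})$. By interlacing, $|\Tr W_i^{-1}-\Tr W^{-1}|\le1/(cN)$. Thus $\max_i|\xi_i-\Tr W^{-1}|\to0$ in probability. The Sherman--Morrison formula gives
\[
\frac kN=\frac1N\Tr(W^{-1}W)=\frac1N\sum_i\frac{a_i\xi_i}{1+a_i\xi_i},
\]
and the integral in \eqref{S} is strictly increasing in $\tau$, so $\Tr W^{-1}\to\tau$. Finally, $W$ is invariant under unitary conjugation. Hence $(W^{-1})_{kk}$ has the law of $\gamma^\dagger W^{-1}\gamma/\|\gamma\|^2$ for an independent standard Gaussian vector $\gamma$, and the same moment bound proves the claim.

If $x_*<1$, then $S(-x)\to\infty$ as $x\uparrow x_*$, and (b) shows that $d_k\to0$ in probability when $k/N\to x>x_*$. The function $S(-x)$ is continuous, and it is strictly increasing unless $\nu$ is a point mass: its reciprocal is the mean of $a$ under the normalized weight $d\nu(a)/(1+a\tau)$, which decreases with $\tau$. By (a), our assumption therefore holds, with $1-F(r)$ equal to the length of $\{x\in(0,x_*):S(-x)<r^{-2}\}$. Inside the ring this is the Haagerup--Larsen equation~\cite{HL}
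\[
S\left(F(r)-1\right)=r^{-2}.
\]

\section{Conclusions}\label{sec:conclusions}

The formula of Belinschi, Nowak, Speicher and Tarnowski is the large $N$ form of the exact identity \eqref{exact}. A small rank-one perturbation moves the eigenvalues at a rate set by their condition numbers, and it moves the Gram--Schmidt lengths at a rate that can be computed by hand. Since the two sets of radii have the same law before and after the perturbation, the first rate is determined by the second. The factor $F(1-F)$ counts the pairs of eigenvalues separated by the circle $|z|=r$, and \eqref{sandwich} bounds the error at finite $N$.

The argument relies on the complex Schur Jacobian, so it does not cover real or quaternionic ensembles. It also leaves aside the off-diagonal overlaps.

\end{document}
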